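\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}{Problem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}

\title{On cocircuit graphs of non-uniform oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give graph theoretical descriptions of the colines and of the essential elements of an arbitrary oriented matroid, using only its cocircuit graph and its antipodal map. The colines form the unique largest family of edge-disjoint cycles invariant under the antipodal map. The essential elements, those needed to span some vertex, correspond to the proper subsets of a certain kind that are generated by colines.

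It follows that these data determine every oriented matroid all of whose elements are essential, and that they can be recognized in polynomial time. This extends theorems of Cordovil, Fukuda, and Guedes de Oliveira and of Babson, Finschi, and Fukuda beyond the uniform case. The same data determine the single element extensions of every oriented matroid and the rank of every realizable one. Finally, the graph of a realizable uniform oriented matroid admits only one antipodal map that comes from a uniform oriented matroid.
\end{abstract}

\tableofcontents

\section{Introduction}

An oriented matroid of rank $r$ can be represented by an arrangement of pseudospheres in the sphere $S^{r-1}$, see~\cite{BLSWZ}. Its \emph{cocircuit graph} is the $1$-skeleton of this arrangement. The vertices are the cocircuits, and the edges are partitioned into cycles, the \emph{colines}, which are the $1$-dimensional intersections of pseudospheres. The graph has a distinguished automorphism, the \emph{antipodal map} $\alpha\colon X\mapsto -X$.

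The dual graph of the arrangement, the tope graph, determines a simple oriented matroid up to isomorphism~\cite{BEZ}. For cocircuit graphs the situation is more delicate. Cordovil, Fukuda, and Guedes de Oliveira~\cite{CFG} found non-isomorphic oriented matroids with the same cocircuit graph. They also proved that a \emph{uniform} oriented matroid is determined by its cocircuit graph together with $\alpha$. Babson, Finschi, and Fukuda~\cite{BFF} showed that in the uniform case $\alpha$ is not needed, and gave polynomial time algorithms for reconstruction and recognition. Cocircuit graphs of uniform oriented matroids were later characterized in~\cite{MS} and recognized in cubic time in~\cite{FGKMS}.

Outside the uniform case, the results we know of assume that the pseudospheres are part of the input: every vertex carries its zero set~\cite{CFG,BFF} or its whole sign-vector~\cite{KMS}. These papers leave open how to find the pseudospheres, or even the colines, of a non-uniform oriented matroid in its graph. The methods for the uniform case rest on the fact that half of a coline is a shortest path between antipodes. In general, colines through the same vertex have different lengths.

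In this paper we solve this problem, with $\alpha$ given, for all colines and for all essential pseudospheres. Here an element $e$ is \emph{essential} if some vertex lies on the pseudosphere of $e$ and the other pseudospheres through that vertex intersect in a coline. We call a simple oriented matroid \emph{irredundant} if all its elements are essential. Simple uniform oriented matroids are irredundant. Moreover, every simple oriented matroid becomes irredundant when $r-2$ elements in general position are added, so irredundant oriented matroids contain all possible degeneracies. Some restriction is unavoidable, since an inessential element may leave no trace in the graph, see Remark~\ref{rem:cube}.

\bigskip

\noindent\textbf{Content of the paper:}
We replace distances by cuts. A hemisphere in general position is left by exactly two edges of every coline, and by at least two edges of every other $\alpha$-invariant cycle. If such a cycle passes from one coline to another, then some hemisphere is left by at least four of its edges. This makes the colines the unique solution of a packing problem.

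Once the colines are known, we use them like the lines of a projective space. A set of vertices is \emph{closed} if it is $\alpha$-invariant and contains every coline of which it contains two distinct non-antipodal vertices. For a vertex $X$ on a coline $C$, let $W(X,C)$ be the smallest closed set containing $X$ and all neighbors of $X$ outside $C$. We call $W(X,C)$ a \emph{wall} if it is not the whole vertex set.

\begin{thm}\label{thm:main}
Let $\M$ be a simple oriented matroid of rank at least $2$, with cocircuit graph $G$ and antipodal map $\alpha$.
\begin{itemize}
\item[(i)] The colines of $\M$ form the unique largest family of edge-disjoint $\alpha$-invariant cycles of $G$.
\item[(ii)] The walls are exactly the vertex sets of the pseudospheres of the essential elements. Removing a wall leaves two components, the two sides of the pseudosphere.
\item[(iii)] The colines and the walls can be computed from $(G,\alpha)$ in polynomial time.
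\end{itemize}
In particular, if $\M$ is irredundant, then every irredundant oriented matroid with the same pair $(G,\alpha)$ arises from $\M$ by relabeling and reorientation.
\end{thm}

\begin{proof}
Part (i) is Corollary~\ref{cor:cycles}. Part (ii) is Theorem~\ref{thm:walls} together with Lemma~\ref{lem:sides}. The colines are computed in Proposition~\ref{prop:lp}, and each $W(X,C)$ is then obtained by adding antipodes and colines until the set is closed. This gives (iii). The last statement is contained in Corollary~\ref{cor:determined}.
\end{proof}

We do not settle the recognition problem in full generality. It remains open when $\alpha$ is not given and when inessential elements are allowed.

\bigskip

\noindent\textbf{Structure of the paper:}
Section~\ref{sec:prelim} collects the facts on cocircuit graphs that we need. In Section~\ref{sec:packing} we prove the packing theorem for colines (Theorem~\ref{thm:packing}) and derive the algorithm. In Section~\ref{sec:walls} we study closed sets and identify the walls (Theorem~\ref{thm:walls}). Section~\ref{sec:further} contains the consequences for reconstruction, recognition, extensions, and rank, as well as the uniqueness of the antipodal map in the realizable uniform case (Theorem~\ref{thm:unique}). Section~\ref{sec:problems} lists what remains open.

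\section{Flats, colines, and cocircuit graphs}\label{sec:prelim}

This section fixes notation and records two basic lemmas. The standard facts we use can be found in~\cite[Chapters 3 and 4]{BLSWZ}.

Let $\M$ be an oriented matroid of rank $r\geq 2$ on the ground set $E$, given by its covectors in $\{+,-,0\}^E$. The zero set of a covector $X$ is $X^0=\{e\in E\mid X_e=0\}$. We write $X\leq Y$ if $X_e\in\{0,Y_e\}$ for all $e$. Two covectors are \emph{conformal} if they have opposite non-zero signs in no coordinate. The composition $X\circ Y$ agrees with $X$ outside $X^0$ and with $Y$ on $X^0$.

The zero sets of covectors are the flats of the underlying matroid, whose rank function and closure operator we denote by $\rk$ and $\cl$. We call $\M$ \emph{simple} if it has no loops and no parallel elements, and \emph{uniform} if all $r$-subsets of $E$ are bases.

Every flat of rank $r-1$ is the zero set of exactly two covectors $X$ and $-X$. These covectors are the \emph{cocircuits}, and we denote their set by $V$. If $Z$ is a covector with $\rk(Z^0)=r-2$, then exactly two cocircuits $X,Y$ lie below $Z$, and $Z=X\circ Y$. These pairs $XY$ are the edges of the \emph{cocircuit graph} $G$. Thus two cocircuits $X,Y$ are adjacent if and only if they are conformal and $\rk(X^0\cap Y^0)=r-2$.

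For $F\subseteq E$ put
\[
V(F)=\{X\in V\mid F\subseteq X^0\},
\]
and write $V(e)$ for $V(\{e\})$. If $F$ is a flat of rank at most $r-2$, then $V(F)$ induces the cocircuit graph of the contraction $\M/F$. For $\rk(F)=r-2$ we call this subgraph the \emph{coline} with flat $F$. Oriented matroids of rank $2$ are realizable by lines through the origin of a plane, which gives the following.

\begin{lem}\label{lem:colines}
Let $C$ be the coline with flat $F$.
\begin{itemize}
\item[(a)] $C$ is an induced cycle of length at least $4$, and $\alpha$ maps each of its vertices to the opposite one.
\item[(b)] If $e\notin F$, then exactly two vertices of $C$ vanish at $e$. They are opposite, and their removal leaves a path that is positive at $e$ and a path that is negative at $e$.
\item[(c)] If $X,Y$ are vertices of $C$ and $Y\neq\pm X$, then $X^0\cap Y^0=F$.
\end{itemize}
Every edge $XY$ of $G$ lies on exactly one coline, the one with flat $X^0\cap Y^0$.
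\end{lem}

The next lemma is also well known. We include its short proof.

\begin{lem}\label{lem:sides}
If $e$ is not a loop, then $G-V(e)$ has exactly two components. Their vertex sets are $\{X\in V\mid X_e=+\}$ and $\{X\in V\mid X_e=-\}$.
\end{lem}

\begin{proof}
Both sets are non-empty and they are exchanged by $\alpha$. No edge joins them, since adjacent cocircuits are conformal. So it suffices to join two cocircuits $X,Y$ with $X_e=Y_e=+$ by a path that is positive at $e$.

Let $A$ and $B$ be bases of $X^0$ and $Y^0$. We use induction on $|A\setminus B|$. If $A=B$, then $X=Y$. Otherwise take $a\in A\setminus B$. Both $A\cup\{e\}$ and $B\cup\{e\}$ are bases of $\M$. Hence there is $b\in B\setminus A$ such that $A'\cup\{e\}$ is a basis, where $A'=(A\setminus\{a\})\cup\{b\}$. Let $Z$ be the cocircuit with $Z^0=\cl(A')$ and $Z_e=+$. Both $X$ and $Z$ lie on the coline with flat $\cl(A\setminus\{a\})$, so Lemma~\ref{lem:colines}(b) gives a positive path from $X$ to $Z$. By induction there is one from $Z$ to $Y$.
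\end{proof}

\section{Packings of antipodal paths}\label{sec:packing}

In this section we describe the colines in terms of $G$ and $\alpha$. The main result is Theorem~\ref{thm:packing}. In rank $3$, the value of the optimum in that theorem is an instance of the minimax theorem of Lins~\cite{Lins} on one-sided cycles in the projective plane. We need it in every rank, together with a description of all optimal solutions.

A \emph{paired graph} is a graph $G$ with an automorphism $\alpha$ of order two that maps no vertex to itself or to a neighbor. Isomorphisms of paired graphs are required to commute with these automorphisms. The edges of a paired graph split into orbits $\{\varepsilon,\alpha(\varepsilon)\}$ of size two. The \emph{paired graph of $\M$} is its cocircuit graph with its antipodal map.

An \emph{antipodal path} is a path from some vertex $v$ to $\alpha(v)$. We identify paths with their edge sets. A \emph{packing} assigns weights $x_P\geq 0$ to the antipodal paths such that
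\[
\sum_P x_P\,\bigl|P\cap\{\varepsilon,\alpha(\varepsilon)\}\bigr|\leq 1\qquad\text{for every edge }\varepsilon .
\]
Its \emph{value} is $\sum_P x_P$.

A \emph{signing} is a map $\sigma$ from the vertices to $\{+,-\}$ with $\sigma(\alpha(v))=-\sigma(v)$ for all $v$. Let $\delta(\sigma)$ be the set of edges whose ends have different signs. This set is a union of orbits and meets every antipodal path. Adding up the packing constraints over these orbits gives
\begin{equation}\label{eq:dual}
\sum_P x_P\;\leq\;\sum_P x_P\,|P\cap\delta(\sigma)|\;\leq\;\tfrac12|\delta(\sigma)| .
\end{equation}

Now let $(G,\alpha)$ be the paired graph of $\M$, and let $c$ be the number of colines. We use the signings that come from the lexicographic extensions of Las Vergnas, see~\cite[Section 7.2]{BLSWZ}. Choose an ordering $e_1,\ldots,e_n$ of $E$ and signs $s_1,\ldots,s_n\in\{+,-\}$. The corresponding \emph{lexicographic signing} is $\sigma(X)=s_iX_{e_i}$, where $i$ is the smallest index with $X_{e_i}\neq0$.

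\begin{lem}\label{lem:lex}
If $\sigma$ is lexicographic, then $\delta(\sigma)$ contains exactly two edges of every coline. In particular, $|\delta(\sigma)|=2c$.
\end{lem}

\begin{proof}
Let $C$ be the coline with flat $F$, and let $i$ be the smallest index with $e_i\notin F$. All vertices of $C$ vanish at $e_1,\ldots,e_{i-1}$. So $\sigma$ is positive on one of the two paths that Lemma~\ref{lem:colines}(b) gives for $e_i$, and negative on the other. Each of the two remaining vertices of $C$ has one neighbor on each path, and hence lies on exactly one edge of $C\cap\delta(\sigma)$.
\end{proof}

\begin{lem}\label{lem:bend}
If the edges $YX$ and $XZ$ lie on different colines, then there is a lexicographic signing $\sigma$ such that both belong to $\delta(\sigma)$.
\end{lem}

\begin{proof}
The flats $X^0\cap Y^0$ and $X^0\cap Z^0$ are distinct and have the same rank, so neither contains the other. Choose
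\[
e_1\in (X^0\cap Z^0)\setminus Y^0,\qquad e_2\in (X^0\cap Y^0)\setminus Z^0,\qquad e_3\notin X^0 .
\]
Put $s_1=Y_{e_1}$, $s_2=Z_{e_2}$, and $s_3=-X_{e_3}$, and complete the ordering and the signs arbitrarily. Then $\sigma(Y)=\sigma(Z)=+$ and $\sigma(X)=-$.
\end{proof}

A \emph{half} of a coline is a path on it between two opposite vertices. It contains exactly one edge from each orbit of edges of that coline.

\begin{thm}\label{thm:packing}
The maximum value of a packing in the paired graph of $\M$ is $c$. In every packing of value $c$, each path of positive weight is a half of a coline, and the halves of each coline have total weight $1$.
\end{thm}

\begin{proof}
Giving weight $1$ to one half of each coline yields a packing of value $c$. By~\eqref{eq:dual} and Lemma~\ref{lem:lex}, no packing has larger value.

Consider a packing of value $c$ and a path $P$ with $x_P>0$. For every lexicographic signing $\sigma$, both inequalities in~\eqref{eq:dual} are equalities, so $|P\cap\delta(\sigma)|=1$. By Lemma~\ref{lem:bend}, any two consecutive edges of $P$ lie on the same coline. Since every edge lies on only one coline, all of $P$ lies on one coline. Its ends are opposite, so $P$ is a half.

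The packing constraint of any edge of a coline bounds the total weight of the halves of that coline by $1$. There are $c$ colines and the total weight is $c$, so each of these bounds is attained.
\end{proof}

\begin{cor}\label{cor:cycles}
The colines form the unique largest family of edge-disjoint $\alpha$-invariant cycles of $G$.
\end{cor}

\begin{proof}
The colines form such a family. Let $\mathcal{D}$ be any such family. Since $\alpha$ fixes no vertex and no edge, it maps every vertex of a cycle $D\in\mathcal{D}$ to the opposite vertex of $D$. Choose on each $D$ a path between two opposite vertices and give it weight $1$. This is a packing, so $|\mathcal{D}|\leq c$.

Suppose that some $D\in\mathcal{D}$ is not a coline. Then it has two consecutive edges on different colines. As $D$ has length at least $4$, the path on $D$ can be chosen to contain both. Theorem~\ref{thm:packing} now gives $|\mathcal{D}|<c$.
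\end{proof}

Since Theorem~\ref{thm:packing} covers fractional packings, the colines can be found by linear programming. A different linear program was used by Friedman~\cite{Fri} to reconstruct simple polytopes from their graphs.

\begin{prop}\label{prop:lp}
The colines of an oriented matroid can be computed from its paired graph in polynomial time.
\end{prop}

\begin{proof}
Replace every edge by two opposite arcs. For every vertex $v$ introduce variables for a non-negative flow $f_v$ from $v$ to $\alpha(v)$ of value $t_v\geq0$. For every edge $\varepsilon$ require that the sum of all flows on the four arcs of $\varepsilon$ and $\alpha(\varepsilon)$ is at most $1$. Maximize $\sum_v t_v$. This linear program has polynomial size, so it can be solved in polynomial time.

Every packing gives a feasible solution of the same value. Conversely, decompose each flow of a feasible solution into paths and cycles, and discard the cycles. This takes polynomial time and gives a packing of the same value. So we obtain a packing of maximum value. By Theorem~\ref{thm:packing}, the cycles $P\cup\alpha(P)$ with $x_P>0$ are exactly the colines.
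\end{proof}

\section{Closed sets and walls}\label{sec:walls}

In this section we pass from colines to pseudospheres. The main result is Theorem~\ref{thm:walls}, for which we first need to know how the sets $V(F)$ are generated.

Recall that $S\subseteq V$ is \emph{closed} if $\alpha(S)=S$ and $S$ contains every coline that has vertices $X,Y\in S$ with $Y\neq\pm X$. Intersections of closed sets are closed. We write $\langle S\rangle$ for the smallest closed set containing $S$.

\begin{lem}\label{lem:closed}
For every $F\subseteq E$ the set $V(F)$ is closed.
\end{lem}

\begin{proof}
Clearly $V(F)$ is $\alpha$-invariant. If a coline has vertices $X,Y\in V(F)$ with $Y\neq\pm X$, then its flat is $X^0\cap Y^0$ by Lemma~\ref{lem:colines}(c). This flat contains $F$, so the coline lies in $V(F)$.
\end{proof}

\begin{lem}\label{lem:step}
Let $F\subseteq F'$ be flats with $\rk(F')=\rk(F)+1\leq r-1$, and let $X\in V(F)\setminus V(F')$. Then $\langle V(F')\cup\{X\}\rangle=V(F)$.
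\end{lem}

\begin{proof}
Put $S=\langle V(F')\cup\{X\}\rangle$. By Lemma~\ref{lem:closed} we have $S\subseteq V(F)$. Take $e\in F'\setminus F$. Then $F'=\cl(F\cup\{e\})$, so $V(F')=V(F)\cap V(e)$. Replacing $X$ by $-X$ if necessary, we may assume $X_e=+$.

Let $Y\in S$ with $Y_e=+$, and let $Y'\in V(F)$ be a neighbor of $Y$. The flat of the coline through $YY'$ contains $F$ but not $e$. By Lemma~\ref{lem:colines}(b), this coline has a vertex $Z$ with $Z_e=0$. Then $Z\in V(F')\subseteq S$ and $Z\neq\pm Y$. Hence the coline lies in $S$, and $Y'\in S$.

By Lemma~\ref{lem:sides}, applied to $\M/F$, the vertices of $V(F)$ that are positive at $e$ induce a connected subgraph. Thus $S$ contains all of them. It also contains their antipodes and $V(F')$, so $S=V(F)$.
\end{proof}

Let $N(X)$ denote the set of neighbors of $X$ in $G$.

\begin{lem}\label{lem:star}
If $X\in V$ and $F\subseteq X^0$ is a flat, then $V(F)=\bigl\langle\{X\}\cup(N(X)\cap V(F))\bigr\rangle$.
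\end{lem}

\begin{proof}
Let $S$ denote the right-hand side. By Lemma~\ref{lem:closed} we have $S\subseteq V(F)$. For the converse we use induction on $r-\rk(F)$. If $F=X^0$, then $V(F)=\{X,-X\}\subseteq S$.

Otherwise take $e\in X^0\setminus F$ and put $F'=\cl(F\cup\{e\})\subseteq X^0$. By induction $V(F')\subseteq S$. Choose a basis $B$ of $X^0$ that contains $e$ and a basis of $F$. The coline with flat $\cl(B\setminus\{e\})$ passes through $X$ and lies in $V(F)$. By Lemma~\ref{lem:colines}(b), its only vertices vanishing at $e$ are $X$ and $-X$. So a neighbor of $X$ on this coline belongs to $S$ and to $V(F)\setminus V(F')$. Lemma~\ref{lem:step} gives $V(F)\subseteq S$.
\end{proof}

Recall that for a vertex $X$ on a coline $C$ we have put
\[
W(X,C)=\bigl\langle\{X\}\cup(N(X)\setminus C)\bigr\rangle,
\]
and that this set is a wall if it differs from $V$. By Corollary~\ref{cor:cycles}, the walls depend only on the paired graph.

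In terms of flats, $e$ is essential if there is a cocircuit $X$ with $e\in X^0$ and $\rk(X^0\setminus\{e\})=r-2$. Equivalently, $X^0\setminus F=\{e\}$ for some cocircuit $X$ and some flat $F\subseteq X^0$ of rank $r-2$.

\begin{thm}\label{thm:walls}
Let $\M$ be simple, and let $X$ be a vertex of the coline $C$ with flat $F$. If $X^0\setminus F=\{e\}$, then $W(X,C)=V(e)$. If $|X^0\setminus F|\geq2$, then $W(X,C)=V$. Consequently, $e\mapsto V(e)$ is a bijection from the essential elements to the walls.
\end{thm}

\begin{proof}
Since $\M$ is simple, the empty set and all singletons are flats. Moreover, any two distinct elements $e,f$ lie in a common basis, so some flat of rank $r-1$ contains $f$ but not $e$. That is,
\begin{equation}\label{eq:incomparable}
V(f)\not\subseteq V(e)\qquad\text{for }e\neq f .
\end{equation}

Let $e\in X^0\setminus F$. By Lemma~\ref{lem:colines}(b), the neighbors of $X$ on $C$ do not vanish at $e$. Hence $N(X)\cap V(e)\subseteq N(X)\setminus C$, and Lemma~\ref{lem:star} gives
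\begin{equation}\label{eq:inside}
V(e)\subseteq W(X,C)\qquad\text{for all }e\in X^0\setminus F .
\end{equation}

Suppose first that $X^0\setminus F=\{e\}$, and let $Y\in N(X)\setminus C$. The flat $X^0\cap Y^0$ has rank $r-2$ and differs from $F$, because $Y\notin C$. So it is not contained in $F$, and therefore it contains $e$. Thus all generators of $W(X,C)$ lie in the closed set $V(e)$. Together with~\eqref{eq:inside} this gives $W(X,C)=V(e)$.

Suppose now that $X^0\setminus F$ contains two distinct elements $e$ and $f$. By~\eqref{eq:incomparable} and~\eqref{eq:inside}, the set $W(X,C)$ contains $V(e)$ and a vertex outside $V(e)$. Lemma~\ref{lem:step}, applied to the flats $\emptyset$ and $\{e\}$, gives $W(X,C)=V$.

Finally, $V(e)\neq V$ since $e$ is not a loop, and $e\mapsto V(e)$ is injective by~\eqref{eq:incomparable}. This proves the last statement.
\end{proof}

\section{Reconstruction, recognition, and further consequences}\label{sec:further}

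We now draw the consequences announced in the introduction. All oriented matroids in this section have rank at least $2$.

\subsection{Reconstruction and recognition}

We begin by comparing an irredundant oriented matroid with an arbitrary one that has the same paired graph.

\begin{cor}\label{cor:determined}
Let $\M$ be irredundant, let $\M'$ be simple, and let $\varphi$ be an isomorphism between their paired graphs. Then $\M$ and $\M'$ have the same rank. After relabeling and reorientation, $\M$ is the restriction of $\M'$ to its essential elements, and $\varphi(X)$ restricts to $X$ for every cocircuit $X$ of $\M$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor:cycles}, $\varphi$ maps colines to colines, and therefore induces a bijection between the walls. By Theorem~\ref{thm:walls}, this identifies the ground set $E$ of $\M$ with the set of essential elements of $\M'$. By Lemma~\ref{lem:sides}, $\varphi$ maps the two sides of each wall to the two sides of its image. After reorientation we thus have $\varphi(X)|_E=X$ for every cocircuit $X$ of $\M$.

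The cocircuits of the restriction of $\M'$ to $E$ are the non-zero restrictions of cocircuits of $\M'$ that have minimal support. So they are exactly the cocircuits of $\M$. No cocircuit of $\M'$ vanishes on $E$. Hence $E$ spans $\M'$, and the ranks agree.
\end{proof}

\begin{rem}\label{rem:cube}
\normalfont
Inessential elements cannot be recovered in general. Consider the six linear forms $x_i\pm x_0$, $i=1,2,3$, on $\mathbb{R}^4$, and add the form $x_0$. These are the facet planes of a cube and the plane at infinity. A flat that contains $x_0$ and one of $x_i\pm x_0$ contains both, and these two span $x_0$. So every flat of rank at least $2$ is spanned without $x_0$. The arrangements with and without $x_0$ therefore have the same $1$-skeleton in $S^3$.
\end{rem}

\begin{cor}\label{cor:recognition}
One can decide in polynomial time whether a given paired graph is the paired graph of an irredundant oriented matroid, and if so construct its cocircuits. The rank need not be fixed or known.
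\end{cor}

\begin{proof}
Given $(G,\alpha)$, proceed as follows.
\begin{enumerate}
\item Run the algorithm of Proposition~\ref{prop:lp}. Reject unless the resulting subgraphs $P\cup\alpha(P)$, without repetitions, are cycles that partition the edges.
\item Using these cycles as colines, compute all sets $W(v,C)$. Let $W_1,\ldots,W_n$ be the distinct proper subsets among them. Reject unless each $G-W_i$ has exactly two components, and call one of them positive and the other negative.
\item Assign to each vertex $v$ the sign-vector $X(v)\in\{+,-,0\}^n$ of its positions with respect to $W_1,\ldots,W_n$. Accept if and only if these vectors are the cocircuits of an irredundant oriented matroid and $v\mapsto X(v)$ is an isomorphism onto its paired graph.
\end{enumerate}
An accepted input is a positive instance by Step 3. A positive instance is accepted by Proposition~\ref{prop:lp}, Theorem~\ref{thm:walls}, and Lemma~\ref{lem:sides}.

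The number of pairs $(v,C)$ with $v\in C$ equals the number of edges of $G$, and this bounds $n$. So Steps 1 and 2 take polynomial time. In Step 3, the cocircuit axioms~\cite[Definition 3.2.1]{BLSWZ} can be checked by inspecting triples of vectors. If they hold, then the closure of a set is the intersection of the zero sets containing it, and ranks can be computed greedily. Simplicity, irredundancy, and adjacency are then checked from their definitions.
\end{proof}

\subsection{Extensions and rank}

The next two results do not require irredundancy. A single element extension of $\M$ is described by its \emph{localization}, the map $V\to\{+,-,0\}$ that records the position of each vertex with respect to the new pseudosphere. By a theorem of Las Vergnas~\cite[Theorem 7.1.8]{BLSWZ}, a map $\sigma$ with $\sigma(-X)=-\sigma(X)$ is a localization if and only if on every coline it has one of three forms: it is zero; it has two opposite zeros that separate a positive path from a negative path; or it has no zeros and changes sign exactly twice.

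\begin{cor}\label{cor:extensions}
The paired graph of an oriented matroid determines the set of its localizations. The localizations without zeros are exactly the signings $\sigma$ that minimize $|\delta(\sigma)|$.
\end{cor}

\begin{proof}
The first statement follows from Corollary~\ref{cor:cycles} and the theorem of Las Vergnas. Every signing changes sign at least twice on every coline. So by Lemma~\ref{lem:lex} the minimum of $|\delta(\sigma)|$ is $2c$, and it is attained exactly when $\sigma$ changes sign twice on every coline.
\end{proof}

Hansen's generalization of the Sylvester--Gallai theorem~\cite{Han} concerns a finite set of points spanning a real projective space of dimension at least $2$. It states that the set spans a hyperplane in which all but one of the points of the set lie in a subspace of codimension $2$ in the whole space. In our terms, every simple realizable oriented matroid of rank at least $3$ has an essential element.

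\begin{cor}\label{cor:rank}
If two oriented matroids have isomorphic paired graphs and one of them is realizable, then they have the same rank. This rank can be computed from the paired graph in polynomial time.
\end{cor}

\begin{proof}
Simplification changes neither the rank nor the paired graph. So let $\M$ and $\M'$ be simple with the same paired graph, and let $\M$ be realizable. We use induction on the rank of $\M$. An oriented matroid has rank $2$ if and only if it has exactly one coline, so we may assume that both ranks are at least $3$.

By Hansen's theorem, $\M$ has an essential element $e$. By Theorem~\ref{thm:walls}, $V(e)$ is a wall, and hence it is also the vertex set of the pseudosphere of an element $e'$ of $\M'$. Then $\M/e$ and $\M'/e'$ have the same paired graph, and $\M/e$ is realizable. By induction their ranks agree, and so do those of $\M$ and $\M'$.

To compute the rank, repeatedly replace the paired graph by the one induced on a wall, until a cycle remains. The rank is the number of steps plus $2$.
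\end{proof}

\subsection{Uniqueness of the antipodal map}

A uniform oriented matroid is determined up to isomorphism by its cocircuit graph~\cite{BFF}. This does not say that the graph determines the antipodal map itself, a question raised in~\cite{Fin}. We answer it in the realizable case. The proof adapts Kalai's counting of local maxima~\cite{Kal}, in the form used for systems of cycles by Joswig, Kaibel, and K\"orner~\cite{JKK}. We count colines along with $2$-faces.

\begin{thm}\label{thm:unique}
Let $\M$ and $\M'$ be uniform oriented matroids, and let $\M$ be realizable. Every isomorphism between their cocircuit graphs commutes with the antipodal maps.
\end{thm}

\begin{proof}
Identify both cocircuit graphs with $G$ by means of the isomorphism. For a uniform oriented matroid of rank $r$ on $n$ elements, the cocircuit graph is $2(r-1)$-regular and has $2\binom{n}{r-1}$ vertices. So $\M$ and $\M'$ have the same $r$ and $n$. By Lemma~\ref{lem:colines}(a), it suffices to show that every coline of $\M$ is a coline of $\M'$. This is clear for $r=2$, so let $r\geq3$.

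A \emph{$2$-face} is the cycle formed by the cocircuits below a covector with $r-3$ zeros. The $2$-faces with a fixed zero set bound the regions of a uniform oriented matroid of rank $3$ on $m=n-r+3$ elements. There are $m^2-m+2$ of them, and each has length at most $m$. There are $\binom{n}{r-2}$ colines, each of length $2(m-1)>m$. Let $\mathcal{D}$ and $\mathcal{D}'$ be the sets of all $2$-faces and colines of $\M$ and of $\M'$, respectively. Then $|\mathcal{D}|=|\mathcal{D}'|$.

We claim that every path $YXZ$ with two edges lies on exactly one cycle of $\mathcal{D}$, and likewise of $\mathcal{D}'$. By uniformity, $X^0\setminus Y^0=\{a\}$ and $X^0\setminus Z^0=\{b\}$ for some elements $a,b$. If $a=b$, then the path lies on one coline. It lies on no $2$-face, since $Y_a=-Z_a\neq0$. If $a\neq b$, then the path lies on no coline. In this case $X,Y,Z$ are pairwise conformal, and $X\circ Y\circ Z$ is the only covector with $r-3$ zeros above all three. This proves the claim.

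Let $\M$ be realized by linear forms $h_e$ on $\mathbb{R}^r$, and consider the convex polytope
\[
K=\Bigl\{x\in\mathbb{R}^r\;\Bigm|\;\sum_{e\in E}|h_e(x)|\leq1\Bigr\}.
\]
Place each cocircuit at the point where its ray meets $\partial K$. The function $\sum_e|h_e|$ is linear on every closed cell of the arrangement, so every $2$-face of $\M$ bounds a convex polygon. The coline with flat $F$ bounds the convex polygon $K\cap\Pi_F$, where $\Pi_F$ is the plane on which all $h_e$ with $e\in F$ vanish. Each vertex $X$ of this coline is a corner of the polygon, because $h_e$ changes sign there for the element $e\in X^0\setminus F$.

Let $f$ be an affine function on $\mathbb{R}^r$ that is injective on the vertices. Call a path $YXZ$ a \emph{peak} if $f(X)>f(Y)$ and $f(X)>f(Z)$. By convexity, every cycle of $\mathcal{D}$ contains exactly one peak. By the claim, there are $|\mathcal{D}|$ peaks in total. Every cycle of $\mathcal{D}'$ contains at least one peak. Since $|\mathcal{D}'|=|\mathcal{D}|$, the claim shows that it contains exactly one.

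It follows that the vertices of each $D\in\mathcal{D}'$ lie in an affine plane. Otherwise take four affinely independent vertices of $D$, and an affine function whose values on them are $1,0,1,0$ in their cyclic order along $D$. A small generic perturbation of this function has two peaks on $D$, a contradiction.

Finally, let $C$ be the coline of $\M$ with flat $F$, and let $D\in\mathcal{D}'$ contain two consecutive edges of $C$. The three vertices of these edges affinely span $\Pi_F$. Hence all vertices of $D$ lie in $\Pi_F$, that is, on $C$. Since $C$ is an induced cycle, $D=C$. This cycle is too long to be a $2$-face, so it is a coline of $\M'$.
\end{proof}

Together with Corollary~\ref{cor:determined}, the theorem shows that every automorphism of the cocircuit graph of a realizable uniform oriented matroid is induced by a signed permutation of the elements.

\section{Problems}\label{sec:problems}

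We close with the questions that separate our results from a complete solution of the recognition problem. The first concerns the antipodal map, which Theorem~\ref{thm:main} takes as part of the input.

\begin{prob}
Is the antipodal map of every oriented matroid determined by its cocircuit graph? Can it be found in polynomial time?
\end{prob}

Positive answers would make Corollaries~\ref{cor:determined} and~\ref{cor:recognition} statements about unlabeled graphs. The proof of Theorem~\ref{thm:unique} needs uniformity to cover all paths with two edges, and realizability to order the vertices.

By Theorem~\ref{thm:walls}, all simple oriented matroids with a given paired graph share their essential elements. What remains is to decide whether a suitable set of inessential ones exists.

\begin{prob}
Can paired graphs of arbitrary oriented matroids be recognized in polynomial time?
\end{prob}

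Realizability enters Corollary~\ref{cor:rank} only through Hansen's theorem. The corollary would hold in general if every simple oriented matroid had an essential element.

\begin{prob}
Do any two oriented matroids with isomorphic paired graphs have the same rank?
\end{prob}

\end{document}
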